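# A Chvátal–Erdős Type Condition for Spanning Halin Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph with independence number $\alpha\ge2$, connectivity $\kappa$ and minimum degree $\delta$. Chvátal and Erdős proved in 1972 that $G$ is hamiltonian if $\kappa\ge\alpha$. A *Halin graph* arises from a plane tree with at least four vertices, none of degree 2, by running a cycle around its leaves. Halin graphs are 3-connected, hamiltonian-connected and almost pancyclic. Chen and Shan found them as spanning subgraphs of all large $n$-vertex graphs with $\delta\ge(n+1)/2$. We prove a counterpart for the Chvátal–Erdős condition, with no assumption on order or density: there is a constant $C$ such that $G$ has a spanning Halin subgraph whenever $\kappa\ge C\alpha$ and $\delta\ge C\alpha(\log\alpha)^{110}$. The connectivity bound is optimal up to the constant, and the degree bound up to the polylogarithmic factor. We also show that connectivity $(12/11-o(1))\alpha$ does not suffice, however large the minimum degree is.

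## 1. Introduction

In 1972, Chvátal and Erdős [13] proved that a graph $G$ on at least three vertices is hamiltonian if its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. Their theorem contains Dirac's [4], and it also applies to sparse graphs. Much work has gone into finding what else conditions of this kind force. Jackson and Ordaz [20] conjectured that $\kappa>\alpha$ implies pancyclicity. Keevash and Sudakov [21] proved pancyclicity for $\kappa\ge600\alpha$. For large graphs, Draganić, Munhá Correia and Sudakov [15] lowered this to $(1+o(1))\alpha$, and Letzter [22] proved the conjecture; see also [23]. For hamiltonian cycles in digraphs, a linear bound was obtained only recently [1].

Take a plane tree $T$ with at least four vertices and no vertex of degree 2, and add the cycle that visits its leaves in their cyclic order. The result is a *Halin graph* [18]. It is planar and 3-connected. It is also hamiltonian-connected [3], and it has cycles of all lengths from 3 to its order, except possibly for one even length [5]. A spanning Halin subgraph is thus a single sparse certificate for all of these hamiltonian properties.

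Few conditions are known to force such a subgraph, and even 4-connected plane triangulations need not have one [11]. Chen and Shan [12] proved that every sufficiently large $n$-vertex graph with $\delta(G)\ge(n+1)/2$ does. Their proof uses the Regularity Lemma and is confined to dense graphs. We obtain a condition of Chvátal–Erdős type, which does not involve the order of the graph.

**Theorem 1.1.** *There is a constant $C$ such that the following holds for every integer $a\ge2$. If*
$$\alpha(G)\le a,\qquad \kappa(G)\ge Ca,\qquad \delta(G)\ge Ca(\log_2a)^{110},$$
*then $G$ contains a spanning Halin subgraph.*

In particular, connectivity $\alpha^{1+o(1)}$ forces a spanning 3-connected planar subgraph. Since every Halin graph contains a triangle, $K_{a,a}$ shows that the degree bound is optimal up to the polylogarithmic factor.

The theorem is also nearly sharp for sparse pseudorandom graphs. If a non-complete $d$-regular graph of order $n$ has all nontrivial eigenvalues at most $\lambda$ in absolute value, then $\alpha\le\lambda n/d$ and $\kappa\ge d-\lambda$. So for large $n$ it has a spanning Halin subgraph when $\lambda\le d^2/(n\log^{111}n)$. Alon [2] constructed triangle-free graphs with $\lambda=O(d^2/n)$.

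The results of Letzter and of Chen and Shan might suggest that $\kappa>\alpha$ is already enough. This is false, even asymptotically.

**Theorem 1.2.** *For every $k\ge1$ there are graphs with $\alpha=11k+1$, $\kappa=12k$ and arbitrarily large minimum degree that have no spanning Halin subgraph.*

The Halin graphs in [12] are close to ladders, but no family of bounded degree can serve in Theorem 1.1. To see this, take a graph of girth at least 6 with independence number at most $a$ and at least $a^{1+2\varepsilon}$ vertices, where $\varepsilon>0$ is a small constant [16]. Join it completely to a clique of order $\lceil a^{1+\varepsilon}\rceil$. A Halin graph of order $n$ has $f\ge n/2$ bounded faces of total length at most $5f$, so at least $n/6$ of them have length at most 5. Each of these must meet the clique. Hence every spanning Halin subgraph has a vertex of degree $\Omega(a^\varepsilon)$.

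We therefore let the shape of the tree depend on $G$. We find nearly regular expanders in $G$, tie them together using the connectivity, and cover the other vertices by pieces attached to them. Several ingredients come from earlier work. The last step uses the absorbing method [25]. Building ladders by exchanging vertices of a path for common neighbors is related to work on Turán numbers of grids and prisms [7, 8, 17]. Random walks serve as connectors in expanders in [6], and hypergraph matchings are used to make connections disjoint in [9, 24].

We expect that the logarithmic factor in Theorem 1.1 can be removed, but we have not proved this. The question in [12] of whether $(n+1)/2$ suffices for every order is not addressed here.

## 2. Notation and definitions

All graphs are finite and simple. We write $N(v)$ for a neighborhood, and $|J|$ and $e(J)$ for the numbers of vertices and edges of a graph $J$. The *spectral gap* of $J$ is $1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of the simple random walk on $J$. Implicit constants are absolute.

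**Definition 1.** A *band* is the union of a tree $T$, with at least three leaves and no vertex of degree 2, and a path $P$ on the set of leaves of $T$. We require a plane drawing with $P$ on a horizontal line and $T$ above it. The non-leaves of $T$ are *hubs*. The *ends* of the band are those of $P$, and its *spine* is the path in $T$ between them.

Joining the ends of a band by an edge gives a Halin graph. The spine is the upper boundary of the drawing. Thus, after placing bands and new leaves in a row and joining consecutive ends, we can reach every hub on their spines from above. All our bands are assembled in this way.

**Definition 2.** A *request* is a sequence $(c,b_1,\dots,b_j,c')$ of distinct vertices of $G$, called its *ports*, with $1\le j\le4$. A *segment* for it is a band in $G$ with ends $c,c'$ whose spine passes through $b_1,\dots,b_j$ in this order. The *interior* of the segment consists of its vertices other than the ports.

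The *placeholder* $[c,b_1,\dots,b_j,c']$ is the abstract band with spine $cb_1\cdots b_jc'$ in which each $b_i$ has one new leaf. Its edges and new leaves are not part of $G$. An end may be replaced by the symbol $*$, which denotes a further new vertex.

**Proposition 1.** *Suppose a Halin graph is assembled from edges of $G$ and placeholders without $*$. Replace the placeholders by corresponding segments whose interiors are disjoint from each other and from the given graph. The result is a Halin subgraph of $G$.*

**Proof.** The bounded faces of a placeholder are faces of the Halin graph. They form a disc which meets the rest of the graph only in the ports. The segment can be drawn in this disc with the same ports on the boundary. This replaces a subtree by a tree and an arc of the cycle by a path, and all hubs still have degree at least 3. $\square$

Now fix disjoint sets $Q_1,\dots,Q_m\subseteq V(G)$, called *clusters*. We consider bands assembled from edges of $G$ and placeholders, where each placeholder has all its ports in one cluster and each port lies in at most two placeholders. Two such bands are *disjoint* if they share no vertex of $G$.

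**Definition 3.** Such a band *starts in $Q_i$* if it begins with a placeholder $[*,b,c]$ or $[*,b,b',c]$ whose ports lie in $Q_i$. It is a *tail from $Q_i$ to $v$* if its other end is a vertex $v$ of $G$. It is a *passage from $Q_i$ to $Q_j$* if its reverse starts in $Q_j$, with a different placeholder. A passage from $Q_i$ to itself is a *loop at $Q_i$*.

A passage to $Q_j$ can be *concatenated* with a disjoint passage or tail from $Q_j$. To do this, merge $[c,b_1,\dots,b_r,*]$ and $[*,b'_1,\dots,b'_s,c']$ into $[c,b_1,\dots,b_r,b'_1,\dots,b'_s,c']$. The hubs on both spines lie on the new spine.

We need three simple examples, each containing the placeholders $[*,b,c]$ and $[c',b',*]$.

* Two disjoint edges $bb'$ and $cc'$ between two clusters give a passage between them.
* If $b=b'$ and $cc'$ is an edge, we get the *empty loop* on $(b,c,c')$.
* If $b=b'$ and a further vertex $x$ is adjacent to $b,c,c'$, we get a *unit loop*. Here $x$ is a leaf attached to $b$ and lies between $c$ and $c'$.

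Our ladders come from random walks.

**Definition 4.** Let $x_0,y_0,\dots,y_r$ be a trajectory of a Markov chain with transition probabilities $p(\cdot,\cdot)$, stopped at a fixed time or on reaching a terminal state. Terminal states have no outgoing transitions. To *sweep* the trajectory, choose $x_1,\dots,x_r$ successively, taking $x_{t+1}=w$ with probability proportional to $p(x_t,w)p(w,y_{t+1})$.

**Proposition 2.** *For every $t$, the sequence $x_0,\dots,x_t,y_t,\dots,y_r$ (with $t$ replaced by $r$ if $t>r$) has the same distribution as the original trajectory.*

**Proof.** Each step resamples one term from its conditional distribution given all the other terms. $\square$

If the chain moves along edges and no vertex is repeated, then $x_0\cdots x_r$ and $y_0\cdots y_r$ are the sides of a ladder with rungs $x_ty_t$.

When vertices are sampled one at a time, the *risk* of a sample is the largest conditional probability of any single vertex, given the past. A sample repeats a specified earlier one with probability at most its expected risk. Suppose we sample the successor of $x$ on a walk, conditioned on some information $\omega$ about the future of that walk. If $\omega$ has its true distribution given $x$, the expected risk is
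$$\sum_\omega\max_w\Pr(\text{the successor of }x\text{ is }w\text{ and the information is }\omega).\tag{1}$$

## 3. Proof of Theorem 1.1

By enlarging $C$, we may assume that $a$ is sufficiently large. Put
$$L=\lceil\log_2a\rceil,\qquad D=aL^{74},\qquad g=aL^{40}.$$
Throughout this section $\alpha(G)\le a$, $\kappa(G)\ge C_0a$ and $\delta(G)\ge aL^{110}$, where $C_0$ is a large absolute constant.

Any $a+1$ vertices span an edge. Consequently, a maximal matching in an induced subgraph misses at most $a$ vertices. Also, disjoint paths can be joined end to end until at most $a$ remain.

We first decompose $G$ and reserve some random sets. We then state three theorems which together give Theorem 1.1.

**Lemma 3.1.** *There is a set $K\subseteq V(G)$ with $|K|\le a^{13}$, partitioned into clusters $Q_1,\dots,Q_m$ and possibly empty layers $W_1,\dots,W_{3L}$, with the following properties. Here $Z=W_0=\bigcup_i Q_i$ is regarded as the lowest layer, and $W=K\setminus Z$.*

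1. *$G[K]$ is $C_0a$-connected, and every vertex outside $K$ has at least $a^4$ neighbors in $K$.*
2. *We have $m\le aL^4$. Each $Q_i$ is the vertex set of a bipartite graph $J_i\subseteq G$ with spectral gap $\Omega(L^{-2})$ and degrees in $[d_i,100d_i]$, where $d_i\ge aL^{72}$ and $|Q_i|\le2aL^2d_i$.*
3. *We have $|W|\le2aD$. Each vertex of $W$ has at most $2D$ neighbors in its own and higher layers, and at least $aL^{110}/2$ neighbors in lower layers.*

**Proof.** Remove a maximal independent set from $G$ repeatedly, $a^4$ times, and let $K_0$ be the set of removed vertices. Then $|K_0|\le a^5$, and every other vertex has at least $a^4$ neighbors in $K_0$.

Form $K$ by adding $aL^{110}$ neighbors of each vertex of $K_0$, and $C_0a$ internally disjoint paths between each two vertices of $K_0$. The interiors of these paths may be taken to be induced paths, which have at most $2a$ vertices. Hence $|K|\le a^{13}$, property 1 holds, and $\delta(G[K])\ge aL^{110}$.

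We use a lemma from [14, Section 2]. For large $n$, every $n$-vertex graph of average degree at least $t\ge\log^2n$ has a bipartite subgraph $J$ of average degree $\bar d\ge t/(600\log n)$ with two properties: $\Delta(J)\le100\delta(J)$, and at least $\bar d|X|/(10\log n)$ edges leave each set $X$ with $|X|\le|J|/2$. By Cheeger's inequality, $J$ has spectral gap $\Omega(\log^{-2}n)$.

Start with $W=K$. While $G[W]$ has a subgraph of average degree at least $t=\max\{D,|W|/(2a)\}$, apply this lemma to that subgraph and remove the vertices of the resulting graph $J_i$ from $W$. Its minimum degree $d_i$ is at least $t/L^2$, and its order is at most $2at$. Each step removes at least a $1/(2aL^2)$ fraction of $W$, so property 2 holds.

By Turán's theorem, $G[W]$ has average degree at least $|W|/a-1$. Thus at the end $|W|\le2aD$, and every subgraph of $G[W]$ has average degree below $D$. Let $W_j$ consist of the vertices of degree at most $2D$ in $G[W\setminus(W_1\cup\dots\cup W_{j-1})]$. Each layer takes at least half of the remaining vertices, and property 3 follows. $\square$

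Every vertex outside $K$ has at least $a^3/(2L^4)$ neighbors in some $Q_i$; put it in a corresponding class $O_i$. Take a maximal independent set $I_i$ of $G[O_i]$, and assign each vertex of $O_i\setminus I_i$ to a neighbor in $I_i$. For each $z\in I_i$, partition the vertices assigned to $z$ into at most $a$ paths. Call the ends of these paths and the vertices of $I_i$ *special*.

A *$d$-expander* is a bipartite graph $J\subseteq G[K]$ with degrees in $[d,400d]$ and spectral gap at least $L^{-3}$, where $d\ge aL^{14}$ and $|J|\le aL^3d$. A set $X\subseteq V(J)$ is *sparse in $J$* if every vertex of $J$ has at most $L^{-11}d$ $J$-neighbors in $X$. Each $J_i$ is a $d_i$-expander.

Independently for each vertex of $K$, put it in at most one of the sets $S,S',R',R$, with probabilities $1/2$, $1/4$, $L^{-12}$, $L^{-13}$, respectively. In the same way choose disjoint subsets $Y_0,\dots,Y_{L^6-1}$ of $R$, each containing a given vertex of $K$ with probability $L^{-31}$. Let $Y$ be their union.

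**Lemma 3.2.** *With high probability the following hold.*

1. *$G[S]$ is $30000a$-connected.*
2. *Let $N$ be a cluster, a neighborhood in some $J_i$, the set of neighbors of a vertex of $W$ in lower layers, or the set $N(v)\cap Q_i$ for a special vertex $v\in O_i$. Then each of the random sets meets $N$ in $(1\pm L^{-4})$ times the expected number of vertices.*
3. *Each $J_i[R\cap Q_i]$ is an $(L^{-13}d_i/2)$-expander.*

**Proof.** By [10], if the vertices of a $k$-connected graph of order $n$ are sampled with probability $\rho$, and $k\rho^2$ is at least a sufficiently large multiple of $\log n$, then the sample induces an $\Omega(k\rho^2)$-connected graph with high probability. This gives statement 1 and determines $C_0$. Statement 2 follows from Chernoff's bound, as there are $a^{O(1)}$ events and all the expectations exceed $a$.

For statement 3, put $\rho=L^{-13}$ and $\varepsilon=L^{-4}$. Let $B$ be the biadjacency matrix of $J_i$, with entry $(\deg x\deg y)^{-1/2}$ at each edge $xy$. Subtract its leading rank-one part to obtain $E$. Then $\|E\|\le1-\gamma$ for some $\gamma=\Theta(L^{-2})$. Every row and column of $E$ has squared length at most $1/d_i$.

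The matrix Chernoff bound [26] concerns a sum of independent positive semidefinite $n\times n$ matrices of norm at most $\tau$, whose expectation has norm at most $\mu$. It states that the sum has norm above $(1+\varepsilon)\mu$ with probability at most $n\exp(-\varepsilon^2\mu/(3\tau))$. Apply it to the outer products of the sampled rows of $E$, and then to those of the sampled columns of the resulting matrix. Except with probability $2a^{13}\exp(-\varepsilon^2\rho^2d_i/4)$, the sampled submatrix of $E$ has norm at most $(1+\varepsilon)\rho(1-\gamma)$.

By statement 2, the normalized biadjacency matrix of $J_i[R\cap Q_i]$ therefore differs from a matrix of rank one by at most $(1-\gamma)(1+\varepsilon)/(1-\varepsilon)\le1-L^{-3}$ in norm. This gives the spectral gap. The bounds on order and degrees follow from statement 2. $\square$

Fix sets with these properties. The next three theorems connect the clusters, cover leftover vertices, and supply segments.

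**Theorem 3.1.** *There is a closed sequence of disjoint passages, each starting in the cluster where the previous one ends, that visits every cluster. It uses at most $aL^{10}$ vertices of $G$, all in $S\cup S'$. (If $m=1$, the sequence may be empty.)*

**Theorem 3.2.** *Let $W\cap R\subseteq U\subseteq K\setminus(Z\cap R)$. Then $U$ can be covered by disjoint loops whose ports, and whose vertices in $V(G)\setminus U$, all lie in $Z\cap(Y\setminus Y_0)$.*

**Theorem 3.3.** *Let $X$ be sparse in a $d$-expander $J$. Consider a family of requests with all ports in $X$, in which each vertex occurs at most twice. Then these requests have segments in $G[V(J)]$ whose interiors are pairwise disjoint and avoid $X$.*

We also use the following consequence of Haxell's matching theorem.

**Lemma 3.3.** *Let $B_i$, $i\in I$, be random sets of size at most $\ell$, with $\sum_i\Pr(w\in B_i)\le1/(2\ell)$ for every $w$. Then one can choose a possible value of each $B_i$ so that the chosen sets are pairwise disjoint.*

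**Proof.** By [19], it suffices to check that, for nonempty $I'\subseteq I$, no set $X$ of at most $(2\ell-1)(|I'|-1)$ elements meets all possible values of all $B_i$ with $i\in I'$. This holds because $\sum_{i\in I'}\Pr(B_i\cap X\ne\emptyset)\le|X|/(2\ell)<|I'|$. $\square$

**Proof of Theorem 1.1, assuming Theorems 3.1–3.3.** In each $Q_i\cap Y_0$ choose two disjoint empty loops $E_i$ and $E'_i$.

Next we cover $V(G)\setminus K$. If $z\in I_i$ has paths $P_1,\dots,P_j$ with $j\ge1$, form the loop
$$[*,b_0,c_1]\,P_1\,[c'_1,b_1,c_2]\,P_2\cdots P_j\,[c'_j,b_j,*].$$
Here $c_t,c'_t$ are neighbors of the two ends of $P_t$, and the hub $z$ is joined to $b_0,\dots,b_j$ and to all vertices of the paths. If $j=0$, put $z$ in a unit loop. These loops need at most $4a^2$ ports in $Q_i$. By Lemma 3.2, we can choose the ports greedily among the unused vertices of $Q_i\cap Y_0$.

Each $x\in Q_i\cap R$ has at least $L^{-12}d_i/2$ $J_i$-neighbors in $R'$. Among them we find at least $L^{-12}d_i/10$ disjoint triples $(b,c,c')$ with $cc'\in E(G)$. Each vertex has at most $200L^{-13}d_i$ $J_i$-neighbors in $R$. So Lemma 3.3, applied to a uniformly chosen triple for each $x$, selects disjoint triples. Call the empty loop on the selected triple the *absorber* of $x$. It can be turned into a unit loop containing $x$ without changing its placeholders.

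Take the sequence from Theorem 3.1. At one visit to each $Q_i$, insert its absorbers, followed by $E_i$ and $E'_i$. Concatenate everything into one loop, cutting the closed sequence just after $E_1'$. Replace the two symbols $*$ by the ends of an unused edge in $Q_1\cap S'$, and add that edge. This gives a Halin graph with placeholders.

The vertices of $Q_i$ that are used so far or lie in $R\cup R'$ form a sparse set in $J_i$. Apply Theorem 3.3 with this set to all placeholders of $Q_i$ except the one between $E_i$ and $E'_i$. Let $U$ be the set of vertices of $K\setminus(Z\cap R)$ that lie neither in the current Halin graph nor in these segments. Then $W\cap R\subseteq U$, so Theorem 3.2 covers $U$ by loops.

Between $E_i$ and $E'_i$, insert all the loops at $Q_i$ that we have chosen to cover $U$ and $V(G)\setminus K$. The placeholders still lacking segments have all their ports in $Y$. The set $Y\cap Q_i$ is sparse in $J_i[R\cap Q_i]$, because
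$$200L^{-25}d_i\le L^{-11}\cdot L^{-13}d_i/2.$$
So Theorem 3.3 supplies the remaining segments, with interiors in $R\setminus Y$.

Every vertex not yet used lies in $Z\cap R$, and we put it into its absorber. By Proposition 1, we obtain a spanning Halin subgraph of $G$. $\square$

The proofs of Theorems 3.1 and 3.2 share a construction which attaches a vertex of $K$ to a cluster.

Let $A\subseteq K$. For $v\in W$, let $N^+(v)$ be the set of neighbors of $v$ in $A$ that lie in lower layers. For $v\in Q_i$, let $N^+(v)=N_{J_i}(v)\cap A$. Call $A$ *admissible* if $|N^+(v)|\ge4D$ for $v\in W$ and $|N^+(v)|\ge g$ for $v\in Z$. By Lemma 3.2, every $Y_j$ is admissible, and so is $S'$ after the removal of any $aL^{10}$ vertices.

Fix an admissible set. A *descending walk* moves from its current vertex $x$ to a uniformly random vertex of $N^+(x)$, and stops after its first move into $Z$. It makes at most $3L$ moves.

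Also fix a partition of $Z$ into at most $aL^6$ *cells*, each contained in a cluster. The *coarse walk* is the Markov chain obtained by recording only the cell $\Gamma$ of the last vertex. An *exit at $x$* is a uniformly random vertex of $N^+(x)\cap\Gamma$. Replacing the cell of a coarse walk by an exit at the preceding vertex restores the distribution of a descending walk.

To sample a *brace at $v$*, take a coarse walk $x_0=v,y_0,\dots,y_r=\Gamma$.

* If $r=0$, take three independent exits at $v$. The brace is then *short*.
* If $r\ge1$, take a second coarse walk from $v$, conditioned to have the same $y_0$ and $\Gamma$. Sweep the first walk, and take an exit $b$ at $y_{r-1}$ and two exits $b',c$ at $x_r$. Do the same for the second walk. The brace is then *long*. It contains two ladders with the common rung $vy_0$.

A *frame at $v$* consists of a brace at $v$ and, if this brace is long, a second brace at $y_0$ conditioned to have the same cell. The frame is *proper* if all separately sampled vertices are distinct from each other and from $v$. A *spare edge* is an edge of $G$ inside the relevant cluster whose ends are otherwise unused.

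**Lemma 3.4.** *The vertices of a frame at $v$ are covered by twelve walks ending in its cell, each distributed as a descending walk from $v$. The frame is proper with probability at least $1-L^{-2}$. From the vertices of a proper frame with cell in $Q_i$ one can form each of the following:*

1. *a loop at $Q_i$ containing $v$, all of whose ports are exits;*
2. *with two spare edges, a loop at $Q_i$ having $v$ as a hub on its spine;*
3. *with at most three spare edges, a tail from $Q_i$ to $v$.*

**Proof.** Each exit completes an original or a swept coarse walk. For the brace at $y_0$, prefix this walk by $v$. There are at most twelve exits, so the first assertion follows from Proposition 2.

Expose the cell first, then the coarse walks, then the sweeps and exits. Each new vertex is sampled as in (1). The information $\omega$ is the final cell, the cell entered by the next move, or the state two moves later. A term of (1) is at most $1/g$ when $\omega$ is a cell, and at most $1/g^2$ when $\omega\in W$. There are $O(L)$ samples, so a repetition has probability
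$$O(L^2)\left(\frac{aL^6}{g}+\frac{|W|}{g^2}\right)=O(L^{-4}).$$

Suppose the brace at $v$ is short, with exits $b_1,b_2,b_3$. For statement 1, use a unit loop. For statement 2, take $[*,b_1,e]$, $[e',b_2,f]$ and $[f',b_3,*]$, with spare edges $ee',ff'$, and join $v$ to $b_1,b_2,b_3$. For statement 3, place $v$ after $[*,b_1,b_2]$ as a leaf attached to $b_1$.

Suppose the brace is long. For statements 1 and 2 we describe the left half of the loop. The right half is built symmetrically from the second ladder.

For statement 1, start with $[*,b,b',c]$ and continue the path of leaves with $x_r,\dots,x_0$. Add to the tree the edge $b'x_r$, the path $by_{r-1}\cdots y_0$, and the rungs $x_ty_t$ for $t<r$.

For statement 2, start with $[*,b',e]$ and $[e',c,b]$, where $ee'$ is spare. Continue the path of leaves with $y_{r-1},\dots,y_0$. Add to the tree the edges $b'x_r$ and $cx_r$, the path $x_r\cdots x_0$, and the same rungs.

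For statement 3, apply statement 2 to the brace at $y_0$. In the resulting loop, replace the last $*$ by an end $f$ of a spare edge $ff'$. Append the left half from statement 1, with $f'$ in place of $*$. The two pieces share only the hub $y_0$, and the last leaf is $x_0=v$. $\square$

### 3.1. Proof of Theorem 3.1

We first join clusters using only the independence number. Put $t=L^4$. A *part* is a set of at most $2t$ clusters together with a tree on this set, each edge of which is supplied with $L^5$ passages.

**Claim 3.1.1.** *The clusters can be divided into at most $3a$ parts, with all the supplied passages disjoint and contained in $S'$.*

**Proof.** Start with single clusters. Suppose there are $2a$ parts with at most $t$ clusters each. In one cluster of each, choose a set of $N=4aL^5$ unused vertices of $S'$. Every transversal of these $2a$ sets spans at least $a$ edges. By averaging, two of the sets have at least $N^2/(2a)$ edges between them. By König's theorem, they are joined by a matching of size $2L^5$. This gives $L^5$ passages, and we merge the two parts.

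At the end, fewer than $2a$ parts have at most $t$ clusters, and at most $m/t\le a$ parts have more. $\square$

This uses at most $4aL^9$ vertices. Choose a *representative* cluster in each part, and take the clusters as cells. A *link* is an edge $uv$ of $G[S]$ together with disjoint proper frames at $u$ and $v$ whose other vertices lie in $S'$. It *joins* the cells of the two frames, and also the parts containing them.

**Claim 3.1.2.** *Forbid fewer than $30000a$ vertices of $S$ and at most $aL^{10}$ vertices of $S'$. Color the clusters with two colors, using both. Then some link avoids the forbidden vertices and joins clusters of different colors.*

**Proof.** Use the allowed vertices of $S'$ as the admissible set. Give each allowed $v\in S$ a color such that, with probability at least $1/3$, a frame at $v$ is proper and has a cell of that color. A vertex of $Q_i$ receives the color of $Q_i$, so both colors occur. By Lemma 3.2, some edge $uv$ has allowed ends of different colors.

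Fix a proper frame at $u$ with the color of $u$. A random frame at $v$ meets it with probability $O(L^2/g)$. So some proper frame at $v$ with the color of $v$ avoids it. $\square$

A *tour* is a cyclically ordered set of parts with a passage from each representative to the next. A tour with one part has no passage. We maintain a partition of the parts into tours, with all passages disjoint. Initially each part is a tour. The following operation merges two tours, at the cost of expelling a few of their parts.

Assume there are at least two tours and at most $6a$ parts. Let $\mathcal A$ be a smallest tour, and put $s=\lceil\sqrt{|\mathcal A|}/8\rceil$. Cut every tour $\mathcal B$ into at most $2|\mathcal B|/s$ intervals of at most $s$ parts. The number of pairs consisting of an interval of $\mathcal A$ and an interval of another tour is at most
$$\frac{2|\mathcal A|}{s}\cdot\frac{12a}{s}\le1536a.$$
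Repeated use of Claim 3.1.2 gives $14000a$ disjoint unused links from $\mathcal A$ to other tours. Ten of them join the same two intervals, say of $\mathcal A$ and $\mathcal B$. By the Erdős–Szekeres theorem, after possibly reversing $\mathcal B$, four of these occur in weakly increasing order in both intervals. Denote them by $u_jv_j$, joining $P_j\in\mathcal A$ to $P'_j\in\mathcal B$, for $1\le j\le4$. Release the other links.

Lemma 3.4 turns a frame into a loop or a tail, with spare edges taken in $S'$. By concatenating unused passages along the tree of its part, we make this a loop at, or a tail from, the representative. Now concatenate a loop at $P_1$ with $u_1$ on its spine, the passages of the interval from $P_1$ to $P_2$, and a tail from $P_2$ to $u_2$. The result is a tail from $P_1$ to $u_2$ with $u_1$ on its spine.

Likewise, form a tail from $P'_1$ to $v_2$ with $v_1$ on its spine. Reverse it and place it after the first tail. Adding $u_2v_2$ to the path and $u_1v_1$ to the tree gives a passage from $P_1$ to $P'_1$. Symmetrically, the fourth and third links give a passage between $P_4$ and $P'_4$.

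Combine these two passages with the portions of $\mathcal A$ and $\mathcal B$ outside the stretches from $P_1$ to $P_4$ and from $P'_1$ to $P'_4$. This gives one tour. If a part occurs twice, because $P_1=P_4$ or $P'_1=P'_4$, concatenate the two passages at one of its occurrences. The parts strictly inside the two stretches become one-part tours. There are at most $2(s-1)\le\sqrt{|\mathcal A|}/4$ of them.

Let $\Phi$ be the sum of the square roots of the sizes of the tours. Since $|\mathcal A|\le|\mathcal B|$, a merge decreases $\Phi$ by at least
$$(2-\sqrt2)\sqrt{|\mathcal A|}-\tfrac14\sqrt{|\mathcal A|}\ge\tfrac14.$$

A merge draws on the trees of at most eight parts, and takes at most twelve passages from any tree edge. Once a part has been drawn on in $128t$ merges, we *dissolve* it. Its representative takes its place in its tour, and each of its other clusters becomes a new part and a new tour. Since $12\cdot128t+2\le L^5$, at least two passages always remain on each edge of each surviving tree.

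In the first $\mu$ merges, at most $8\mu/(128t)$ parts are dissolved, creating at most $\mu/8$ new parts. Hence
$$0<\Phi\le3a-\mu/4+\mu/8.$$
It follows inductively that $\mu\le24a$ and that there are never more than $6a$ parts. The links we keep use at most $192a$ vertices of $S$. Together with the spare edges, they use $O(aL)$ vertices of $S'$. This justifies every application of Claim 3.1.2.

The process therefore ends with a single tour. At each representative, insert a closed walk around the tree of its part, using two remaining passages for each tree edge. The resulting sequence visits every cluster. $\square$

### 3.2. Proof of Theorem 3.2

**Claim 3.2.1.** *Let $A$ be admissible and let $X$ be a nonempty subset of a layer $W_j$, with $X\cap A=\emptyset$ if $j=0$. Then there are disjoint loops covering at least $|X|/L^3$ vertices of $X$. Their ports lie in $A\cap Z$, and their other vertices in $V(G)\setminus X$ lie in $A$ and in layers below $W_j$.*

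The theorem follows from this claim. Repeatedly let $X$ be the set of uncovered vertices of $U$ in the highest layer that has any. Apply the claim with $A$ equal to a set $Y_r$, $r\ge1$, that has not served before. The vertices of $Y_r$ in $Z$ and in lower layers are still unused, and those in $W$ belong to $U$. Each layer is finished within $13L^4$ rounds, so fewer than $L^6$ rounds are needed.

**Proof of Claim 3.2.1.** Start a descending walk at each vertex of $X$. A vertex $w\in W$ lies in at most $2D$ sets $N^+(x)$, and each of them has size at least $4D$. So the expected number of walks at $w$ after $i$ moves is at most $2^{-i}$. Walks visit $X$ only at their start. Thus
$$\text{the expected number of walks through any }w\in W\cup X\text{ is at most }1.\tag{2}$$

For $z\in Z$, let $\lambda(z)$ be the expected number of walks ending at $z$. Put
$$Z_0=\{z:\lambda(z)\le1\},\qquad Z_s=\{z:2^{s-1}<\lambda(z)\le2^s\}\quad(1\le s\le13L).$$
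Take the sets $Z_s\cap Q_i$ as cells, and fix $s$ with $\sum_{z\in Z_s}\lambda(z)\ge|X|/(14L)$. Below we sample one object at each $v\in X$. The *weight* of a family of outcomes is the sum of their probabilities over all $v$.

**Case 1: $s=0$.** By Lemma 3.4, the proper frames with cell in $Z_0$ have weight at least $|X|/(20L)$. By (2) and the definition of $Z_0$, those containing a given vertex have weight at most 12. Each frame has $O(L)$ vertices, so a maximal disjoint family of them has $\Omega(|X|/L^2)$ members. Statement 1 of Lemma 3.4 gives the loops.

**Case 2: $s\ge1$.** Put $\lambda=2^s$, so that $|Z_s|\le2|X|/\lambda\le|X|$. Here many vertices of $X$ will share one hub.

To sample a *branch at $v$*, take a descending walk $x_0=v,y_0,\dots,y_r=z$ and sweep it, without coarsening. Take two exits at $x_r$ in the cell of $z$. If $r\ge1$, let $x_{-1}$ be the partner of $y_0$ in a fixed maximal matching of $G[N^+(v)\cap W]$. The branch has the path of leaves $x_{-1}x_0\cdots x_r$. Its tree consists of the path $y_0\cdots y_r$, the rungs $x_ty_t$, and the edge $x_{-1}y_0$. If $r=0$, the branch is the edge $vz$ with its two exits, and its path of leaves is just $v$.

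Call $z$ the *top* of the branch. Call the first and last leaves its *tip* and *foot*. Its *body* consists of its vertices other than the top and the exits. A branch is *good* if $z\in Z_s$, the partner exists when required, and no vertex is repeated.

The partner fails to exist with probability at most $a/g$, and it lies on the walk with probability $O(L/g)$. Exits have expected risk at most $aL^6/g$, by (1). Sweeping occurs only when $X\subseteq W$. On the event $z\in Z_s$, a sweep step therefore contributes expected risk at most
$$(|W|+|Z_s|)/g^2\le2|W|/g^2.$$
As in Lemma 3.4, the good branches have weight at least $|X|/(20L)$.

We record three bounds on the weights of good branches.

* Those whose body contains a given vertex $w$ have weight at most 3.
* Those having a given top or exit have weight at most $3\lambda$.
* Those with a given top $z$ whose body contains a given vertex $w$ have weight at most $9L/g$.

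For the first, apply (2) to the original and swept walks, and note that $x_{-1}$ equals a given vertex of $N^+(v)$ with probability at most $1/(4D)$. For the second, each exit is distributed as the end of a descending walk. For the third, note in addition that a walk from any vertex ends at $z$ with probability at most $3L/g$.

A *fan* is a loop obtained by placing $2\lambda$ good branches, with a common top $z$ and disjoint bodies, in a row between $[*,z,c]$ and $[c',z,*]$, where $c,c'\in A\cap Z_s$. Take a maximal family of disjoint fans, say $f$ of them, and suppose that $2\lambda f<|X|/L^3$.

The good branches meeting these fans have weight $O(\lambda fL)=O(|X|/L^2)$. So the others have weight at least $|X|/(30L)$, and some $z$ is the top of such branches of weight at least $\lambda/(60L)$. By the third bound, we can greedily choose $\Omega(\lambda g/L^3)\ge3a\lambda$ of them with disjoint bodies.

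A maximal matching on their tips joins them into at least $a\lambda$ pairs. The leaves of each pair form a path both of whose ends are feet. Join these paths end to end until at most $a$ remain. One of the resulting paths contains $\lambda$ consecutive pairs, and we keep just these.

Each of the two outermost feet has two unused exits different from $z$. We can therefore choose distinct exits $c,c'$ for them. This gives a further fan, contrary to maximality. So the fans cover $2\lambda f\ge|X|/L^3$ vertices of $X$. $\square$

### 3.3. Proof of Theorem 3.3

We construct a random segment for each request and then apply Lemma 3.3. In this subsection, neighbors, degrees and random walks refer to $J$. Put $k=L^5$ and $\eta=L^{-11}$.

#### 3.3.1. A random walk on rungs

A *rung* is an ordered pair $(x,y)$ of adjacent vertices; $x$ will be a leaf and $y$ a hub. The rungs form two classes of size $e(J)$, according to the side containing $x$.

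Define a step from $(x,y)$ to $(x',y')$ by choosing a uniform neighbor $y'$ of $y$ and then sweeping $x,y,y'$ to obtain $x'$. For rungs with $xx',yy'\in E(J)$, the transition probability is
$$F\big((x,y),(x',y')\big)=\Big(\deg y\cdot\deg x'\sum_{w\in N(x)\cap N(y')}\frac1{\deg w}\Big)^{-1}.$$
This formula shows that the transpose $F^*$ is the same step with the two coordinates exchanged. In particular, $F$ and $F^*$ are doubly stochastic. Both switch the class.

A random rung $(x,y)$ is *fit for $F$* if $y$ is a uniform neighbor of $x$, given $x$. In that case $x,x',y'$ is a random walk by Proposition 2, so the next rung is again fit for $F$. Fitness for $F^*$ is defined symmetrically. A uniform rung of either class is fit for both.

**Claim 3.3.1.** *After $k$ steps of $F$, or of $F^*$, from any rung, each rung of the appropriate class has probability between $1/(2e(J))$ and $3/(2e(J))$.*

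**Proof.** We use the $L^2$ norm of the uniform probability measure on a class. Let $\varphi$ be a function on one class and put $\psi=F\varphi$. For a step from a uniform rung of the other class,
$$\mathbb E\big(\psi(x,y)-\varphi(x',y')\big)^2=\|\varphi\|^2-\|\psi\|^2.$$
Given $x$ and $y'$, the vertices $y$ and $x'$ are independent and identically distributed. For real random variables $U,V$, and a copy $V'$ of $V$ independent of $U$, comparison of variances gives $\mathbb E(U-V)^2\le2\,\mathbb E(U-V')^2$. Applying this conditionally, we obtain
$$\mathbb E\big(\psi(x,y)-\varphi(y,y')\big)^2\le2\big(\|\varphi\|^2-\|\psi\|^2\big).\tag{3}$$

Let $f$ have mean zero on one class. Let $w_0,w_1,w_2,w_3$ be a random walk with $(w_0,w_1)$ uniform in that class. Two applications of (3) give
$$\mathbb E\big(F^2f(w_0,w_1)-f(w_2,w_3)\big)^2\le4\big(\|f\|^2-\|F^2f\|^2\big).$$
Conditioning on $w_1,w_2$ and using the spectral gap gives
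$$\mathbb E\big[F^2f(w_0,w_1)\,f(w_2,w_3)\big]\le(1-L^{-3})\,\|F^2f\|\,\|f\|.$$
So the expected square above is at least $L^{-3}\|f\|^2$. Hence $\|F^2f\|^2\le(1-L^{-3}/4)\|f\|^2$.

Apply this to the indicator of a rung minus its mean. The $k$-step probabilities then differ from $1/e(J)$ by at most $\exp(-\Omega(L^2))$. This suffices, as $e(J)\le a^{26}$. The statement for $F^*$ follows by transposition. $\square$

#### 3.3.2. Finding segments with prescribed ports

For each $w\in V(J)$, fix a maximal matching of $G[N_J(w)]$. Let $\sigma_w$ be the involution of $N_J(w)$ that exchanges matched vertices. It has at most $a$ fixed points.

A *break* consists of a stationary random walk $w,v,v',w'$ started on a fixed side of $J$, together with $\tilde v=\sigma_w(v)$ and $\tilde v'=\sigma_{w'}(v')$. Each of the rungs $(\tilde v,w)$ and $(\tilde v',w')$ is uniform in its class.

Consider a request $(c,b_1,\dots,b_j,c')$. Choose uniform neighbors $b_0$ of $c$ and $b_{j+1}$ of $c'$. Choose a uniform neighbor $u_i$ of $b_i$ for $0\le i\le j+1$, and two independent breaks. Call these choices the *skeleton*. Using the first break, we shall insert ladders

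* from $(c,b_0)$ to $(\tilde v,w)$;
* from $(\tilde v',w')$ to $(u_0,b_0)$;
* from $(u_i,b_i)$ to $(u_{i+1},b_{i+1})$, for $0\le i\le j$.

Two more ladders are placed symmetrically at the other end, using $c'$, $b_{j+1}$ and the second break. There are at most nine ladders in all.

If no vertex is repeated beyond these identifications, the result is a segment. Indeed, the path of leaves runs from $c$ along the first ladder, through $\tilde v,v,v',\tilde v'$, and along the following ladders, finishing symmetrically at $c'$. The leaves $v,v'$ are attached to $w,w'$, which thereby have degree 3. The hubs of the middle ladders form one path. The hub paths of the first and last ladders hang from it at $b_0$ and $b_{j+1}$. The spine runs from $c$ through $b_0,b_1,\dots,b_{j+1}$ to $c'$.

Each rung of the skeleton is fit for $F$ or $F^*$, and its class is determined by the request. To sample a ladder from a rung $e$ to a rung $e'$, use $4k$ or $4k+1$ steps, as the classes require. The first $3k$ steps use a matrix for which $e$ is fit. The remaining steps use the transpose of a matrix for which $e'$ is fit. Condition on arriving at $e'$. Given the skeleton, sample the ladders independently.

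**Claim 3.3.2.** *With probability at least $1/2$, this produces a segment whose interior avoids $X$. Summed over all requests, the expected number of times any given vertex is sampled is $O(k\eta)$.*

**Proof.** Fix one or two positions in the construction. In each ladder, split the first $3k$ steps into three blocks of $k$ steps. Choose a block whose interior rungs contain neither position, and forget those interior rungs.

By Claim 3.3.1, the transition across the block has probability at most $3/(2e(J))$. By the same claim and double stochasticity, the event on which the ladder was conditioned has probability at least $1/(2e(J))$. Hence the distribution of what remains is at most $3^9$ times that of the following *free process*. Sample the skeleton, and then run each chain without conditioning: forwards from $e$ up to its block, and backwards from $e'$ down to its block using the transposed matrices.

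In the free process, every step starts from a rung whose distribution is at most $3/2$ times one that is fit for the step. This is immediate for the forward steps and for the first $k$ backward steps. After that it follows from Claim 3.3.1 and double stochasticity.

We now bound repetitions in the free process. A uniform neighbor has risk at most $1/d$. By (1), a sweep step has expected risk $O(|J|/d^2)=O(aL^3/d)$.

It remains to consider $\tilde v$ and $\tilde v'$ within the skeleton. Each vertex of a break takes any given value with probability at most $1/d$, and the break is independent of the rest of the skeleton. Inside a break, $\tilde v\ne w$ and $\tilde v'\ne w'$. Each of the events $\tilde v=v$ and $\tilde v'=v'$ has probability at most $a/d$. Finally, given $w$ and $v$, and hence $\tilde v$, the vertices $v',w'$ take any given value with probability at most $1/d$, and
$$\Pr(\tilde v'=x)\le\sum_{y\in N(x)}\Pr\big(w'=y,\ v'=\sigma_y(x)\big)\le400/d.$$
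Thus any two sampled positions coincide with probability $O(aL^3/d)$. In the actual construction, a repetition therefore has probability $O(k^2aL^3/d)=O(1/L)$.

By fitness, each vertex sampled in the free process has distribution at most $3/2$ times that of one of the following:

* a stationary vertex on one side of $J$;
* the vertex reached by a random walk of length $i$ from a port of the request, where $1\le i=O(k)$.

Each pair of a port and a length occurs for $O(1)$ positions of a request. In both cases the vertex lies in $X$ with probability $O(\eta)$, since $X$ is sparse. As $k\eta=o(1)$, the first assertion follows.

For the second, let $p^i$ be the $i$-step transition matrix of $J$. For any vertex $z$ and any $i\ge1$, reversibility gives
$$\sum_{b\in X}p^i(b,z)\le400\sum_{b\in X}p^i(z,b)\le400\eta.$$
A stationary vertex on one side equals $z$ with probability at most $400d/e(J)\le800/|J|$. There are at most $|X|$ requests, and counting the edges at $X$ gives $|X|\le\eta|J|$. Summing over positions and requests gives $O(k\eta)$. $\square$

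Condition each random construction on being a segment whose interior avoids $X$. This at most doubles the expectations in Claim 3.3.2. The interiors have $O(k)$ vertices, and $k^2\eta=1/L$. So Lemma 3.3 gives pairwise disjoint interiors. This proves Theorem 3.3 and completes the proof of Theorem 1.1. $\square$

## 4. Proof of Theorem 1.2

Let $Z$ be a set of $12k$ vertices inducing $3k$ disjoint copies of $K_4$. Take $11k+1$ further disjoint cliques of order $N\ge24k$, with no edges between them, and call them *large*. Join $3k$ of the large cliques completely to $Z$. Join each of the other $8k+1$ to $Z$ by a matching that covers $Z$, and call these cliques *thin*.

The resulting graph $G$ has $\delta(G)\ge N-1$. An independent set has at most $8k+1$ vertices in the thin cliques and at most $3k$ elsewhere. One vertex from each large clique attains this, so $\alpha(G)=11k+1$.

After deleting fewer than $12k$ vertices, the remaining vertices of $Z$ have a common neighbor, and every large clique still has an edge to them. Since $Z$ is a cut, $\kappa(G)=12k$.

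Suppose that $G$ has a spanning Halin subgraph with tree $T$ and cycle $C$. Every large clique $Q$ contains a leaf of $T$. Otherwise at least $3N/2$ edges of $T$ would meet $Q$, whereas the forest $T[Q\cup Z]$ has fewer than $N+12k$ edges.

Let $h$ be the number of non-leaves of $T$ in $Z$. Then $h\ge1$, because $Z$ is a cut. The cycle $C$ visits all the large cliques and passes through $Z$ between them. Hence $12k-h\ge11k+1$, that is,
$$h\le k-1.\tag{4}$$

Call a leaf in $Z$ *enclosed* if both of its neighbors on $C$ lie in thin cliques, and let $q$ be the number of enclosed leaves. At least $2(8k+1)$ edges of $C$ join $Z$ to thin cliques. Thus $(12k-h)+q\ge16k+2$, that is,
$$q\ge4k+2+h.\tag{5}$$

At most $3h$ enclosed leaves have their $T$-neighbor in $Z$. To count the others, delete from $T$ the $h$ non-leaves in $Z$. For a component $F$ of the remaining forest, let $d_F$ be the number of edges of $T$ leaving $F$. Contracting the components in $T$ gives a tree, so
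$$\sum_F(d_F-1)\le h-1.$$
Each edge leaving $F$ cuts off an arc of $C$. The leaves of $T$ in $F$ fill the at most $d_F$ gaps between these arcs.

Let $z$ be an enclosed leaf whose $T$-neighbor lies in a large clique $Q$, and let $F$ be its component. All non-leaves of $T$ in $F$ lie in $Q$, so $V(F)\subseteq Q\cup Z$. If a neighbor of $z$ on $C$ belonged to $F$, then $Q$ would be thin and $z$ would have two neighbors in $Q$. This is impossible, so $z$ is alone in its gap.

It follows that $d_F\ge2$. Indeed, if $d_F=1$, then $F$ contains at least two leaves of $T$, all in one gap. Therefore
$$q\le3h+\sum_{F:\,d_F\ge2}d_F\le3h+2(h-1).$$
With (5), this gives $h\ge k+1$, contradicting (4). $\square$
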